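\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sign-changing solutions of fully nonlinear equations]
{Long-time behavior of sign-changing solutions of fully nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the long-time behavior of homogeneous, fully nonlinear, uniformly parabolic equations, local or nonlocal, with no sign condition on the initial datum. Every solution with sufficient decay in space approaches a multiple of the positive or of the negative self-similar solution, or else decays strictly faster than both. Among rapidly decaying data, the last case occurs exactly on a Lipschitz hypersurface. An example shows that on this hypersurface the solution need not have a limit profile.
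\end{abstract}
\maketitle

\section{Introduction.}

For the heat equation $u_t=\Delta u$ with an integrable datum $g$, a single number governs the behavior at large times. If $\Phi$ is the Gaussian kernel, then
\[
u(x,t)=\Big(\int_{\R^N}g\Big)\Phi(x,t)+o(t^{-N/2}).
\]
The datum is allowed to change sign, and the decay is faster than that of $\Phi$ precisely on the hyperplane of data with zero mass.

Nonlinear equations in nondivergence form do not conserve mass. The classical example is the Barenblatt equation of elasto-plastic filtration \cite{BS},
\begin{equation}\label{baren}
u_t=\max\Big\{\frac{\Delta u}{1-\gamma},\frac{\Delta u}{1+\gamma}\Big\},\qquad 0<\gamma<1.
\end{equation}
Kamin, Peletier and V\'azquez \cite{KPV} showed that it has a positive and a negative self-similar solution, with different, anomalous, decay exponents, and that these attract the solutions of the corresponding sign. Armstrong and Trokhimtchouk \cite{AT} extended this to $u_t=F(D^2u)$, for every positively $1$-homogeneous $F:\mathbb S^N\to\R$ such that
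\begin{equation}\label{local}
\lambda\Tr Y\le F(X+Y)-F(X)\le\Lambda\Tr Y\quad\text{for all }X,\ \text{and all }Y\ge0,
\end{equation}
where $0<\lambda\le\Lambda$. The self-similar solutions were also found by Meneses and Quaas \cite{MQ}. The convergence theorem of \cite{AT} concerns data of one sign with Gaussian decay, and gives no rate.

This leaves open the behavior of solutions whose datum changes sign. The proof in \cite{AT} squeezes the solution between two multiples of one self-similar solution. A sign-changing solution can only be placed between a positive and a negative one. These in general decay at different rates, and there is no known conservation law to tell which sign prevails. The purpose of this paper is to solve this problem.

\medskip

We treat local and nonlocal diffusions together, and consider
\begin{equation}\label{eq}
u_t=\I u\quad\text{in }\R^N\times\R_+,\qquad u(\cdot,0)=g,
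\end{equation}
where $N\ge1$ and $\I$ has order $\sigma\in(0,2]$. If $\sigma=2$, then $\I u=F(D^2u)$ with $F$ as above. If $\sigma<2$, then $\I u=\inf_i\sup_jL_{K_{ij}}u$, where
\[
L_Ku(x)=\int_{\R^N}\big(u(x+h)+u(x-h)-2u(x)\big)K(h)\,dh
\]
and the kernels are even, measurable, and satisfy
\begin{equation}\label{kernel}
\lambda|h|^{-N-\sigma}\le K(h)\le\Lambda|h|^{-N-\sigma}.
\end{equation}
In this case we also assume the scale invariance $\I[u(r\,\cdot)](x)=r^\sigma(\I u)(rx)$ for $r>0$. It holds for the extremal operators, and whenever the kernels are homogeneous. No convexity, smoothness or rotation invariance of $\I$ is required.

Let $\psi_b(x)=(1+|x|^2)^{-b/2}$, and let $X_b$ be the Banach space of continuous functions with finite norm $\sup|f|/\psi_b$. We set $b_\infty=N+\sigma$ if $\sigma<2$, and $b_\infty=\infty$ if $\sigma=2$.

We start with the self-similar solutions.

\begin{teo}\label{teoperfil}
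There are unique exponents $\alpha^\pm>0$ and profiles $\phi^-<0<\phi^+$, belonging to $X_b$ for all $b<b_\infty$ and with $\phi^\pm(0)=\pm1$, such that
\[
\Phi^\pm(x,t)=t^{-\alpha^\pm}\phi^\pm(t^{-1/\sigma}x)
\]
solve $u_t=\I u$ in $\R^N\times\R_+$.
\end{teo}

For $\sigma=2$ these are the solutions of \cite{AT,MQ}. D\'avila, Quaas and Topp \cite{DQT} constructed them for the nonlocal extremal operators when $1<\sigma<2$ and $N\ge2$, under an additional hypothesis for the maximal operator. Convergence to them is not studied there.

Write $\alpha_*=\max\{\alpha^+,\alpha^-\}$. Our main theorem is a trichotomy.

\begin{teo}\label{main}
Let $\beta>\sigma\alpha_*$. There is $\delta>0$, depending only on $\I$ and $\beta$, with the following property. For every $g\in X_\beta$ there are a unique number $\mass=\mass(g)\in\R$ and a constant $C$ such that the solution of \eqref{eq} satisfies, for $t\ge1$,
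\begin{enumerate}
\item[(i)] $\|u(\cdot,t)-\mass\,\Phi^+(\cdot,t)\|_\infty\le Ct^{-\alpha^+-\delta}$, if $\mass>0$;
\item[(ii)] $\|u(\cdot,t)-|\mass|\,\Phi^-(\cdot,t)\|_\infty\le Ct^{-\alpha^--\delta}$, if $\mass<0$;
\item[(iii)] $\|u(\cdot,t)\|_\infty\le Ct^{-\alpha_*-\delta}$, if $\mass=0$.
\end{enumerate}
For every $\I$, the statement is false when $\beta=\sigma\alpha_*$.
\end{teo}

The exponent in (iii) exceeds the \emph{larger} of $\alpha^+$ and $\alpha^-$. Thus cancellation in the datum never produces a rate of decay between the two anomalous ones. For second-order equations and data of one sign, the theorem adds to \cite{AT} a rate of convergence and the optimal power decay of the datum.

The number $\mass(g)$ is a nonlinear substitute for the mass. Its positive and negative parts are
\begin{equation}\label{formula}
\mass(g)_\pm=\lim_{t\to\infty}t^{\alpha^\pm}u(0,t)_\pm,
\end{equation}
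so it is positively homogeneous and constant along the flow. The next result says that (iii) is a sharp threshold between (i) and (ii).

\begin{teo}\label{teoumbral}
There is $\mu\in[\sigma\alpha_*,b_\infty)$, depending only on $N,\sigma,\lambda,\Lambda$, such that for every $b>\mu$ the map $\mass:X_b\to\R$ is continuous and strictly increasing:
\[
f\le g,\ f\not\equiv g\quad\Longrightarrow\quad\mass(f)<\mass(g).
\]
If $g,h\in X_b$ and $0\le h\not\equiv0$, then $s\mapsto\mass(g+sh)$ has exactly one zero in $\R$. The set $\{\mass=0\}$ is a Lipschitz graph over the hyperplane $\{g\in X_b:g(0)=0\}$. In particular, {\rm(i)} or {\rm(ii)} holds on an open dense subset of $X_b$.
\end{teo}

Both theorems rest on a cone of functions that are positive near the origin and may have a small negative tail. In self-similar variables, a difference of two solutions that starts in this cone moves uniformly into its interior. For orbits that enter the cone or its opposite, convergence follows from the contraction argument of Birkhoff \cite{B}; see \cite{L} for the use of cones adapted to a given problem. The main point is that homogeneity also lets us control the orbits that never enter them. That estimate is a nonlinear counterpart of exponential separation for linear parabolic equations \cite{HPS}, and of the isolation of the principal half-eigenvalues in bounded domains \cite{A}. Threshold hypersurfaces are familiar from the theory of monotone dynamical systems \cite{H,T}. Here all solutions tend to the same equilibrium, and the threshold separates their profiles.

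\medskip

For the heat equation, rapidly decaying data of zero mass lead to derivatives of the Gaussian, which are again self-similar. One could therefore hope to refine (iii) by identifying a sign-changing profile. This is impossible in general. Let $R_\theta$ be the rotation of angle $\theta$ about the third axis of $\R^3$.

\begin{teo}\label{teoespiral}
Let $N=3$. There is a positively homogeneous $F$ satisfying \eqref{local}, with $\Lambda/\lambda$ as close to $1$ as we wish, such that $u_t=F(D^2u)$ has a solution
\[
u(x,t)=t^{-\alpha}\phi\big(R_{\omega\log t}\,x/\sqrt t\big),\qquad\alpha>0,\quad\omega\ne0.
\]
Here $\phi(0)=0$, $|\phi(y)|\le Ce^{-|y|^2/4}$, and $\phi$, $\phi\circ R_{\pi/2}$ are linearly independent. Hence $\mass(\phi)=0$, and no multiples of the functions $u(\sqrt t\,\cdot,t)$ converge to a nonzero limit as $t\to\infty$.
\end{teo}

Finally, in some cases the sign of $\mass(g)$ can be read from the datum. The following applies to \eqref{baren}, and to Pucci's maximal operator with $\lambda<1<\Lambda$. It shows, for instance, that for these equations a dipole develops a positive profile.

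\begin{cor}\label{coro}
Let $\sigma=2$, and assume $F(X)\ge\Tr X$, with equality only if $\Tr X=0$. If $g\in X_\beta$ with $\beta>2\alpha_*$, then $g$ is integrable. If moreover $g\not\equiv0$ and $\int g\ge0$, then $\mass(g)>0$.
\end{cor}

Section \ref{SecPre} lists the facts on viscosity solutions that we use. The barriers are built in Section \ref{SecBar} and the cone in Section \ref{SecCone}. Sections \ref{SecPerfil} to \ref{SecEspiral} contain the proofs of the results, in the order of the four theorems.

\section{Preliminaries and notation}\label{SecPre}

We write $f_+$ and $f_-$ for the positive and negative parts of $f$. If $\sigma<2$, then $\M^+$ and $\M^-$ denote the supremum and the infimum of $L_K$ over all even kernels satisfying \eqref{kernel}. If $\sigma=2$, they are the supremum and the infimum of $\Tr(AD^2u)$ over $\lambda I\le A\le\Lambda I$. The operator $\M^+$ is subadditive and $\M^-$ is superadditive.

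All equations and inequalities are understood in the viscosity sense. Let $\D$ be the class of bounded continuous functions $z$ on $\R^N\times[0,\infty)$ such that
\[
\M^-z\le z_t\le\M^+z\quad\text{in }\R^N\times\R_+.
\]
It is preserved by multiplication by real numbers, addition of constants, translations in space and forward in time, and parabolic dilations.

We use three known facts. For $\sigma=2$ see \cite{CIL,CKS,KS,W}, and for $\sigma<2$ see \cite{CD,SS}.

\begin{enumerate}
\item[(P1)] For bounded continuous $g$, problem \eqref{eq} has a bounded continuous solution. It is obtained as a limit of solutions of Dirichlet problems in large balls.
\item[(P2)] If $u$ is a subsolution and $v$ a supersolution of $u_t=\I u$, then $(u-v)_t\le\M^+(u-v)$. In particular, bounded solutions and their differences belong to $\D$.
\item[(P3)] There are $C,\alpha_0>0$ such that, for $z\in\D$ and $t,t'\ge1/2$,
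\[
|z(x,t)-z(x',t')|\le C\|z\|_\infty(|x-x'|+|t-t'|)^{\alpha_0}.
\]
\end{enumerate}

We also use comparison in the following form, together with the symmetric statement for $\M^-$.

\begin{enumerate}
\item[(P4)] Let $z,w$ be bounded and continuous on $\R^N\times[0,t_0]$, with $z_t\le\M^+z$ and $w\in C^2$. If $z\le w$ at $t=0$, and $w_t\ge\M^+w$ at the points where $w<z$, then $z\le w$.
\end{enumerate}

Indeed, $p=(1+|x|^2)^{\sigma/4}+Ct$ satisfies $p_t>\M^+p$ for large $C$. Hence $z-w-\eps p$, which tends to $-\infty$ as $|x|\to\infty$, cannot have a positive maximum. Taking $w$ constant, we see that the solution of \eqref{eq} is unique, and that the solution operator preserves order and does not increase distances in $L^\infty$.

\medskip

To each function $z$ we associate
\[
Z(y,\tau)=z(e^\tau y,e^{\sigma\tau}-1),\qquad\tau\ge0.
\]
We write $Z(\tau)=Z(\cdot,\tau)$, and $Z\in\D$ when $z\in\D$. In these variables the equation $z_t=\I z$ reads
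\[
Z_\tau=\sigma\I Z+y\cdot DZ,
\]
and similarly for $\M^\pm$. If $u$ solves \eqref{eq}, we set $S_\tau g=U(\tau)$. By uniqueness and the invariances of $\I$,
\[
S_{\tau+h}=S_\tau S_h,\qquad S_\tau(cg)=cS_\tau g\quad(c\ge0).
\]

Unless otherwise stated, the constants $c,C>0$ depend only on $N,\sigma,\lambda,\Lambda$ and on the exponents that have been fixed.

\section{Barriers}\label{SecBar}

We begin with a computation in the spirit of \cite[Lemma 2.1]{BV} and \cite[Lemma 5.1]{DQT}.

\begin{lema}\label{lemapeso}
If $0<b<b_\infty$, then $\M^+\psi_b=o(\psi_b)$ as $|y|\to\infty$. If $\sigma<2$ and $\psi=\psi_{N+\sigma}$, then there are $R_0,c_0,C>0$ such that
\[
\M^-\psi\ge c_0\psi\quad\text{in }B_{R_0}^c,\qquad\M^-\psi\ge-C\psi\quad\text{in }\R^N.
\]
\end{lema}

\begin{proof}
For $\sigma=2$ it suffices to note that $|D^2\psi_b|\le C\psi_{b+2}$. Let $\sigma<2$ and $|y|\ge2$. By Taylor's formula, the part of $L_K\psi_b(y)$ with $|h|\le|y|/2$ is $O(|y|^{-b-\sigma})$. The same is true of $\psi_b(y)\int_{|h|>|y|/2}K$. What remains is
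\[
2\int_{|h|>|y|/2}\psi_b(y+h)K(h)\,dh.
\]
Restricting to $|y+h|<1$, this is at least $c|y|^{-N-\sigma}$. Splitting according to whether $|y+h|<|y|$, it is at most
\[
C|y|^{-N-\sigma}\int_{B_{|y|}}\psi_b+C|y|^{-b-\sigma},
\]
which is $o(|y|^{-b})$ when $b<N+\sigma$. These bounds are uniform in $K$, and $L_K\psi_b$ is uniformly bounded. Both claims follow.
\end{proof}

\subsection{Supersolutions.}

\begin{lema}\label{lemacola}
Let $0\le\gamma<\beta<b_\infty$ and $0\le\nu<b<b_\infty$. Suppose that $Z\in\D$ satisfies $Z(0)\le A\psi_\beta$ and $Z\le Be^{-\nu\tau}$, with $A,B\ge0$. Then
\[
Z(\tau)\le Ae^{-\gamma\tau}\psi_\beta+CBe^{-\nu\tau}\psi_b\quad\text{for all }\tau\ge0.
\]
\end{lema}

\begin{proof}
By Lemma \ref{lemapeso}, $W=e^{-\gamma\tau}\psi_\beta$ satisfies
\[
W_\tau-\sigma\M^+W-y\cdot DW=(\beta-\gamma+o(1))W\quad\text{as }|y|\to\infty.
\]
So $W$, and likewise $e^{-\nu\tau}\psi_b$, is a supersolution outside a fixed ball $B_R$. By subadditivity, so is the right-hand side in the statement. With $C=(1+R^2)^{b/2}$ it lies above $Z$ in $B_R$, and (P4) applies.
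\end{proof}

\subsection{Subsolutions.}

In the next lemma the strict inequality $\mu<b_\infty$ is essential. For $\sigma<2$ it comes from the subsolution of \cite[Corollary 5.2]{DQT}, whose short verification we include for all orders.

\begin{lema}\label{lemapos}
Let $z\in\D$ be nonnegative.
\begin{enumerate}
\item[(a)] Given $r,R,t_0>0$, there is $c=c(r,R,t_0)>0$ such that $z(\cdot,0)\ge1$ in $B_r$ implies $z(\cdot,t_0)\ge c$ in $\bar B_R$.
\item[(b)] There are $\mu\in(0,b_\infty)$ and $c_1>0$, depending only on $N,\sigma,\lambda,\Lambda$, such that $Z(0)\ge1$ in $B_1$ implies $Z(\tau)\ge c_1e^{-\mu\tau}$ in $\bar B_1$ for all $\tau\ge1$.
\end{enumerate}
\end{lema}

\begin{proof}
By scaling we may take $r=1$.

Suppose first that $\sigma=2$. Given $A>0$, let
\[
\rho=(1+At)^{1/2},\qquad q=(1-|x|^2/\rho^2)_+,\qquad w=\rho^{-k}q^3.
\]
A direct computation gives
\[
\rho^{k+2}(w_t-\M^-w)\le q\Big(-\frac{Ak}2q^2+(3A+6N\Lambda)q-24\lambda(1-q)\Big).
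\]
This is nonpositive if $k=k(A)$ is large, and then $z\ge w$. Choosing $1+At_0\ge2R^2$ gives (a). For $A=4$, $t\ge1$ and $|x|^2\le1+t$ we have $q\ge3/5$. This gives (b) with $\mu=k(4)$.

Now let $\sigma<2$ and $\psi=\psi_{N+\sigma}$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi\not\equiv0$. At a zero of $\chi$ all second differences are nonnegative, so $\M^-\chi\ge2c\psi$ there, for some $c>0$. The set $\{\M^-\chi\le c\psi\}$ is thus a compact subset of $\{\chi>0\}$. Hence, for large $A$,
\[
\M^-\chi\ge c\psi-A\chi\quad\text{in }\R^N.
\]
For $w=e^{-At}(\chi+\eps t\psi)$, Lemma \ref{lemapeso} now gives
\[
w_t-\M^-w\le e^{-At}(\eps+C\eps t-c)\psi\le0\quad\text{for }t\le t_0,
\]
if $\eps$ is small. So $z(\cdot,t_0)\ge c(t_0)\psi$, which proves (a).

For (b), let $W=e^{-\mu\tau}\psi(y/L)$ with $\mu=N+\sigma-c_0\sigma L^{-\sigma}$. Writing $\xi=y/L$,
\[
\frac{W_\tau-\sigma\M^-W-y\cdot DW}{W}
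=\sigma L^{-\sigma}\Big(c_0-\frac{\M^-\psi(\xi)}{\psi(\xi)}\Big)-\frac{N+\sigma}{1+|\xi|^2}.
\]
This is negative for $|\xi|\ge R_0$. We fix $L$ so large that it is also negative for $|\xi|\le R_0$, and that $\mu>0$. By the previous paragraph $Z(1)\ge cW(1)$. Comparison gives $Z\ge cW$ for $\tau\ge1$.
\end{proof}

\section{An invariant cone}\label{SecCone}

From now on $\mu$ is the number in Lemma \ref{lemapos}. We fix $b\in(\mu,b_\infty)$, and write $X=X_b$ and $\|\cdot\|$ for its norm. Let
\[
\ell(f)=\min_{\bar B_1}f.
\]
This functional is superadditive, positively homogeneous and $1$-Lipschitz on $X$.

Choose $\mu<\gamma_0<b<b'<b_\infty$, and let $Z\in\D$ with $Z(0)\in X$. By comparison, $\pm Z\le\|Z(0)_\pm\|$. Lemma \ref{lemacola}, applied to $\pm Z$ with $\nu=0$, gives
\[
Z(\tau)_\pm\le\|Z(0)_\pm\|\big(e^{-\gamma_0\tau}\psi_b+C\psi_{b'}\big).
\]
In particular,
\begin{equation}\label{lip}
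\|Z(\tau)\|\le C_0\|Z(0)\|\quad\text{for all }\tau\ge0,
\end{equation}
so the maps $S_\tau:X\to X$ are uniformly Lipschitz. Since $\gamma_0>\mu$, we can fix $T\ge1$ so large that
\[
t_T:=e^{\sigma T}-1\ge2,\qquad\theta:=2e^{-\gamma_0T}\le\tfrac14c_1e^{-\mu T}.
\]
Since $b'>b$, we can then fix $R\ge1$, independent of $Z$, such that
\begin{equation}\label{fuera}
Z(T)_\pm\le\theta\,\|Z(0)_\pm\|\,\psi_b\quad\text{in }B_R^c.
\end{equation}

The next lemma plays the role of a Harnack inequality for functions with a small negative part.

\begin{lema}\label{lemahar}
There is $c_2>0$ with the following property. Let $Z\in\D$ satisfy $\|Z(0)\|=1$ and $\ell(Z(0))\ge0$, and put $n=\|Z(0)_-\|$. Then
\begin{enumerate}
\item[(a)] $\ell(Z(T))\ge4\theta\,\ell(Z(0))-n$;
\item[(b)] $Z(T)\ge c_2\,\ell(Z(0))-n$ in $B_R$;
\item[(c)] either $\|Z(T)_+\|\le\theta$, or $\ell(Z(T))\ge c_2-n$.
\end{enumerate}
\end{lema}

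\begin{proof}
The function $z+n$ is a nonnegative element of $\D$, so (a) and (b) follow from Lemma \ref{lemapos}.

Suppose that $\|Z(T)_+\|>\theta$. By \eqref{fuera}, there is $x_0$ with $|x_0|\le Re^T$ and
\[
z(x_0,t_T)>\eps:=\theta(1+R^2)^{-b/2}.
\]
Since $|z|\le1$, (P3) gives $r\in(0,1)$, independent of $z$, such that $z(\cdot,t_T-r)\ge\eps/2$ in $B_r(x_0)$. We apply Lemma \ref{lemapos}(a) to $z+n$, starting at time $t_T-r$. It gives $z(\cdot,t_T)+n\ge c_2$ in $\bar B_{2Re^T}(x_0)$, and this ball contains $\bar B_{e^T}$.
\end{proof}

Fix $K\ge1$ with $1/K\le\min\{2\theta,c_2/2\}$, and set
\[
\kappa=\min\Big\{2^{-b/2},\frac{c_2}{4C_0}\Big\},\qquad\eta=\frac{\kappa}{1+K}\le\frac12.
\]
We define
\[
\C=\big\{f\in X:\ \kappa\|f\|\le\ell(f),\ \ K\|f_-\|\le\ell(f)\big\}.
\]
This is a closed convex cone, it contains $\psi_b$, and $\C\cap(-\C)=\{0\}$. We write $f\preceq g$ when $g-f\in\C$. This implies $f\le g$ in $\bar B_1$, and therefore
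\begin{equation}\label{normal}
0\preceq f\preceq g\quad\Longrightarrow\quad\kappa\|f\|\le\ell(f)\le\ell(g)\le\|g\|.
\end{equation}
We call $f\in X$ \emph{deep} if
\[
f+h\in\C\quad\text{for all }h\in X\text{ with }\|h\|\le\eta\|f\|.
\]

\begin{prop}\label{propcono}
Let $Z\in\D$ with $Z(0)\in X\setminus\{0\}$.
\begin{enumerate}
\item[(a)] If $Z(0)\in\C$, then $Z(T)$ is deep and nonzero.
\item[(b)] If $Z(0)\ge0$, then $Z(kT)$ is deep and nonzero for all large integers $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Normalize $\|Z(0)\|=1$, and write $\ell_0=\ell(Z(0))\in[\kappa,1]$ and $\ell_1=\ell(Z(T))$. In Lemma \ref{lemahar} we have $n\le\ell_0/K$. By the choice of $K$, parts (a) and (b) of that lemma give $\ell_1\ge2\theta\ell_0>0$ and $Z(T)\ge0$ in $B_R$. With \eqref{fuera} we get
\[
\|Z(T)_-\|\le\theta n\le\min\Big\{\theta,\frac{\ell_1}{2K}\Big\}.
\]
By part (c), either $\|Z(T)\|\le\theta\le\ell_1/(2\kappa)$, or $\ell_1\ge c_2/2\ge2\kappa C_0$. In view of \eqref{lip}, in both cases
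\[
\kappa\|Z(T)\|\le\ell_1/2,\qquad K\|Z(T)_-\|\le\ell_1/2.
\]
If $\|h\|\le\eta\|Z(T)\|$, then $(1+K)\|h\|\le\ell_1/2$. Since $\kappa\le K$, the function $Z(T)+h$ satisfies both inequalities defining $\C$.

(b) By Lemma \ref{lemapos}(a), $Z(kT)>0$ for $k\ge1$. Let $q_k=\ell(Z(kT))/\|Z(kT)\|\in(0,1]$. By Lemma \ref{lemahar} with $n=0$, either $q_{k+1}\ge4q_k$ or $q_{k+1}\ge c_2/C_0\ge\kappa$. The first option cannot hold for every $k$. So some $Z(kT)$ belongs to $\C$, and (a) applies from then on.
\end{proof}

Let $S=S_T$. Applying the proposition to the difference of two solutions, we obtain
\begin{equation}\label{foco}
f\preceq g\quad\Longrightarrow\quad Sg-Sf\ \text{ is deep, and it is nonzero if }f\ne g.
\end{equation}
The semigroup $\widetilde S_\tau f=-S_\tau(-f)$ has the same properties, because $\D=-\D$. Hence every statement below about $\C$ and $\phi^+$ has a counterpart for $-\C$ and $\phi^-$. Given $f\in X$, we write $f_k=S^kf$.

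\section{Proof of Theorem \ref{teoperfil}}\label{SecPerfil}

We need the following form of Birkhoff's argument.

\begin{lema}\label{lemabir}
Let $f,g$ be deep and nonzero. There is a number $p$ such that $\eta\le p\|g\|/\|f\|\le1/\eta$ and
\[
\|f_k-pg_k\|\le C(1-\eta/2)^k\|pg_k\|\quad\text{for all }k\ge0.
\]
\end{lema}

\begin{proof}
Let $l_0=\eta\|f\|/\|g\|$ and $r_0=\|f\|/(\eta\|g\|)$. Since $f$ and $g$ are deep, $l_0g\preceq f\preceq r_0g$. Suppose that $l_kg_k\preceq f_k\preceq r_kg_k$ with $0<l_k<r_k$. By \eqref{foco} and homogeneity, the functions
\[
f_{k+1}-l_kg_{k+1}\quad\text{and}\quad r_kg_{k+1}-f_{k+1}
\]
are deep. Their sum is $(r_k-l_k)g_{k+1}$. One of them has at least half the norm of the sum, and is therefore $\succeq\frac\eta2(r_k-l_k)g_{k+1}$.

Moving the corresponding endpoint, we obtain $[l_{k+1},r_{k+1}]\subset[l_k,r_k]$, shorter by the factor $1-\eta/2$, with $l_{k+1}g_{k+1}\preceq f_{k+1}\preceq r_{k+1}g_{k+1}$. Let $p$ be the common point of these intervals. By \eqref{normal},
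\[
\|f_k-pg_k\|\le(1+1/\kappa)(r_k-l_k)\|g_k\|,
\]
and $r_0-l_0\le p/\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoperfil}]
Apply Lemma \ref{lemabir} with $g=S\psi_b$ and $f=Sg$. The positive functions $v_k=g_k/\|g_k\|$ satisfy
\[
\|Sv_k-pv_k\|\le Cp(1-\eta/2)^k,\quad\text{and hence}\quad\|v_{k+1}-v_k\|\le2C(1-\eta/2)^k.
\]
So they converge in $X$ to some $\phi\ge0$ with $\|\phi\|=1$ and $S\phi=p\phi$. By Lemma \ref{lemapos}(a), $\phi>0$. We set $\phi^+=\phi/\phi(0)$.

By Proposition \ref{propcono}(b), every nonnegative eigenvector of $S$ in $X$ has a positive eigenvalue and is deep. Lemma \ref{lemabir} then shows that it is a multiple of $\phi^+$. This proves uniqueness. As the spaces $X_b$ are nested, it also shows that $\phi^+$ does not depend on the choice of $b\in(\mu,b_\infty)$.

Each $S_\tau\phi^+$ is a positive eigenvector of $S$, hence a multiple of $\phi^+$. The factor is continuous and multiplicative in $\tau$, so
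\[
S_\tau\phi^+=e^{-a^+\tau}\phi^+
\]
for some $a^+\in\R$. The maximum principle gives $a^+\ge0$, and Lemma \ref{lemapos}(b) gives $a^+\le\mu$. If $a^+=0$, then $Z=\max\phi^+-\phi^+$ would be a nontrivial nonnegative element of $\D$ with a zero at every time. This contradicts Lemma \ref{lemapos}(a).

With $\alpha^+=a^+/\sigma$, the function $\Phi^+$ is a solution for $t>1$, and by scaling for all $t>0$. The same argument for $\widetilde S$ gives $\phi^-$ and $a^-=\sigma\alpha^-$.
\end{proof}

We record that $\phi^+$ and $-\phi^-$ are deep, that $1\le\|\phi^\pm\|_\infty\le\|\phi^\pm\|\le1/\kappa$, and that
\[
a_*:=\max\{a^+,a^-\}=\sigma\alpha_*\le\mu.
\]

\section{Proof of Theorem \ref{main}}\label{SecMain}

For $m\in\R$, consider the exact solution
\[
E_m(\tau)=\begin{cases}m\,e^{-a^+\tau}\phi^+&\text{if }m\ge0,\\ |m|\,e^{-a^-\tau}\phi^-&\text{if }m<0.\end{cases}
\]
Define $\delta_0>0$ by $e^{-\delta_0T}=1-\eta^2$, and note that $1-\eta/2\le1-\eta^2$. The proof has four steps.

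\medskip
\noindent\textsl{1.- Orbits that avoid the two cones.} Let $f\in X$. We claim that
\begin{equation}\label{sep}
f_0,\dots,f_k\notin\C\cup(-\C)\quad\Longrightarrow\quad\|f_k\|\le Ce^{-(a_*+\delta_0)kT}\|f\|.
\end{equation}
Let $\phi=\phi^+/\|\phi^+\|$, $\rho=e^{-a^+T}$ and $r_j=((1-\eta^2)\rho)^j\|f\|/\eta$. Since $\phi$ is deep, $f\preceq r_0\phi$. Suppose that $f_j\preceq r_j\phi$ for some $j<k$. By \eqref{foco},
\[
h=\rho r_j\phi-f_{j+1}
\]
is deep. If $\|h\|\le\eta\rho r_j$, then $f_{j+1}=\rho r_j\phi-h\in\C$, because $\phi$ is deep. If $\eta\|h\|\ge\rho r_j$, then $-f_{j+1}=h-\rho r_j\phi\in\C$, because $h$ is deep. Both are excluded, so
\[
\eta\rho r_j<\|h\|<\rho r_j/\eta.
\]
The lower bound gives $h\succeq\eta^2\rho r_j\phi$, that is, $f_{j+1}\preceq r_{j+1}\phi$. The upper bound gives $\|f_{j+1}\|\le(1+1/\eta)\rho r_j$. By induction, \eqref{sep} holds with $a^+$ in place of $a_*$. The same argument for $\widetilde S$ and $-f$ gives it with $a^-$, and the claim follows.

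\medskip
\noindent\textsl{2.- A uniform estimate in $X$.} We show that there is $\delta_1>0$ such that, for every $f\in X$, there is $m\in\R$ with $|m|\le C\|f\|$ and
\begin{equation}\label{unif}
\|S_\tau f-E_m(\tau)\|\le Ce^{-\delta_1\tau}\big(\|E_m(\tau)\|+e^{-a_*\tau}\|f\|\big)\quad\text{for all }\tau\ge0.
\end{equation}
Moreover,
\begin{equation}\label{entra}
m\ne0\quad\Longleftrightarrow\quad f_k\in(\C\cup(-\C))\setminus\{0\}\ \text{ for some }k.
\end{equation}

Let $k_0\le\infty$ be the first index with $f_{k_0}\in\C\cup(-\C)$, and let $\tau_0=(k_0+1)T$. By \eqref{sep} and \eqref{lip},
\begin{equation}\label{antes}
\|S_\tau f\|\le Ce^{-(a_*+\delta_0)\tau}\|f\|\quad\text{for }\tau\le\tau_0.
\end{equation}
If $k_0=\infty$ or $f_{k_0}=0$, this holds for all $\tau$, and we take $m=0$.

Otherwise we may assume $f_{k_0}\in\C\setminus\{0\}$, so that $S_{\tau_0}f$ is deep and nonzero. We apply Lemma \ref{lemabir} to $S_{\tau_0}f$ and $\phi^+$, and use \eqref{lip} between consecutive multiples of $T$. This gives $m>0$ such that
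\begin{align}
\|S_\tau f-E_m(\tau)\|&\le Ce^{-\delta_0(\tau-\tau_0)}\|E_m(\tau)\|\quad\text{for }\tau\ge\tau_0,\label{despues}\\
\|E_m(\tau_0)\|&\le C\|S_{\tau_0}f\|\le Ce^{-(a_*+\delta_0)\tau_0}\|f\|.\label{tam}
\end{align}
Since $a^+\le a_*$, \eqref{tam} shows that $E_m$ also satisfies the bound \eqref{antes} for $\tau\le\tau_0$. In particular $m\le C\|f\|$. Combining these estimates,
\[
\|S_\tau f-E_m(\tau)\|\le Ce^{-(a_*+\delta_0)\min\{\tau,\tau_0\}}\|f\|\quad\text{for all }\tau\ge0.
\]
Let $\eps=\delta_0/(2\mu+2\delta_0)$. If $\tau_0\ge(1-\eps)\tau$, the last bound is at most $Ce^{-(a_*+\delta_0/2)\tau}\|f\|$. If $\tau_0<(1-\eps)\tau$, we use \eqref{despues}. In both cases \eqref{unif} holds with $\delta_1=\eps\delta_0$.

\medskip
\noindent\textsl{3.- Data with slower decay.} Let $g\in X_\beta$ with $\beta>a_*$. Decreasing $\beta$, we may assume $\beta\le b$. In this step the constants $C$ may depend on $g$. Set
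\[
\gamma=\frac{a_*+\beta}2,\qquad d=\frac13\min\{\delta_1,\gamma-a_*\},\qquad\eps=\frac d\gamma,\qquad\delta_2=\eps d.
\]
Let $U(\tau)=S_\tau g$, and let $n(\tau)=\|U(\tau)\|_\infty$, which is nonincreasing. Define
\[
\nu_0=\sup\{\nu\ge0:\ n(\tau)=O(e^{-\nu\tau})\}.
\]
If $\nu_0>a_*+d$, then (iii) holds. We assume from now on that $\nu_0\le a_*+d$, so that
\begin{equation}\label{margen}
\gamma\ge\nu_0+2d,\qquad a_*+\delta_1\ge\nu_0+2d.
\end{equation}

Let $\nu=(\nu_0-\delta_2)_+$. Then $n(\tau)\le Ce^{-\nu\tau}$, and Lemma \ref{lemacola} gives
\[
|U(\tau)|\le C_1e^{-\gamma\tau}\psi_\beta+C_1e^{-\nu\tau}\psi_b.
\]
For a large integer $k$, let $\tau_k=(1-\eps)k$, and let $f$ be the truncation of $U(\tau_k)$ between the functions $\pm C_1e^{-\nu\tau_k}\psi_b$. Then
\[
\|f\|\le C_1e^{-\nu\tau_k},\qquad\|U(\tau_k)-f\|_\infty\le C_1e^{-\gamma\tau_k}.
\]
We apply \eqref{unif} to $f$ at the times $\tau-\tau_k$ with $|\tau-k|\le1$, and use that the semigroup does not increase distances in $L^\infty$. A time translate of $E_m$ is of the same form, so there is $m_k\in\R$ with
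\begin{multline*}
\|U(\tau)-E_{m_k}(\tau)\|_\infty\le Ce^{-\delta_1\eps k}\|E_{m_k}(\tau)\|_\infty\\
+Ce^{-(\nu(1-\eps)+(a_*+\delta_1)\eps)k}+Ce^{-\gamma(1-\eps)k}.
\end{multline*}
By \eqref{margen}, both $\nu(1-\eps)+(a_*+\delta_1)\eps$ and $\gamma(1-\eps)$ are at least $\nu_0+\delta_2$. Hence
\begin{equation}\label{ventana}
\|U(\tau)-E_{m_k}(\tau)\|_\infty\le Ce^{-\delta_2k}\big(\|E_{m_k}(\tau)\|_\infty+e^{-\nu_0k}\big)\quad\text{for }|\tau-k|\le1.
\end{equation}

Choose $\nu_1\in(\nu_0,\nu_0+\delta_2/2)$ different from $a^+$ and $a^-$, and call $k$ \emph{good} if $n(k)\ge e^{-\nu_1k}$. For a good $k$ we have $e^{-(\nu_0+\delta_2)k}\le e^{-\delta_2k/2}n(k)$. If $k$ is also large, \eqref{ventana} at $\tau=k$ gives $n(k)\le2\|E_{m_k}(k)\|_\infty$. Therefore $m_k\ne0$ and
\begin{equation}\label{relativo}
\|U(\tau)-E_{m_k}(\tau)\|_\infty\le Ce^{-\delta_2k/2}\|E_{m_k}(\tau)\|_\infty\quad\text{for }|\tau-k|\le1.
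\end{equation}
Let $a_k\in\{a^+,a^-\}$ be the exponent of $E_{m_k}$. For large good $k$ it follows that
\begin{equation}\label{cociente}
n(k\pm1)=e^{\mp a_k}\big(1+O(e^{-\delta_2k/2})\big)n(k).
\end{equation}

Since $\nu_1>\nu_0$, the sequence $e^{\nu_1k}n(k)$ is unbounded. So there are arbitrarily large good $k$ at which it exceeds all its previous values. For such $k$ we have $n(k-1)\le e^{\nu_1}n(k)$. Taking $k$ large enough, \eqref{cociente} and $\nu_1\ne a^\pm$ force $a_k<\nu_1$.

Now \eqref{cociente} shows that $k+1$ is good. Evaluating \eqref{relativo} for $k$ and for $k+1$ at $y=0$, $\tau=k+1$, we find that $m_k$ and $m_{k+1}$ have the same sign. Thus $a_{k+1}=a_k<\nu_1$, and
\[
m_{k+1}/m_k=1+O(e^{-\delta_2k/2}).
\]
By induction the same holds for all later integers. Hence $m_k$ converges to some $\mass\ne0$, and
\[
\|U(\tau)-E_{\mass}(\tau)\|_\infty\le Ce^{-\delta_2\tau/2}\|E_{\mass}(\tau)\|_\infty.
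\]

In the original variables, this is (i) or (ii) with $\Phi^\pm(\cdot,t+1)$ in place of $\Phi^\pm(\cdot,t)$. By scaling and (P3), the difference between these two functions is $O(t^{-\alpha^\pm-\alpha_0})$ in $L^\infty$. This proves the trichotomy with $\delta=\min\{\alpha_0,\delta_2/(2\sigma)\}$. Each of the three cases implies \eqref{formula}, so $\mass$ is unique. For $g\in X$ it is the number $m$ of Step 2.

\medskip
\noindent\textsl{4.- Optimality of the decay condition.} By symmetry, assume $a_*=a^+$. Take $g=\psi_{a_*}$, so that $u>0$ and (ii) is impossible. For $r\ge1$, the solution $u_r(x,t)=r^{a_*}u(rx,r^\sigma t)$ has initial datum at least $\psi_{a_*}$. Lemma \ref{lemapos}(a), applied around each point, gives $u_r(\cdot,1)\ge c\psi_{a_*}$ with $c$ independent of $r$. If (i) or (iii) held, then $u_r(\cdot,1)\to\mass\phi^+$ as $r\to\infty$. This is a contradiction, since $\phi^+\in X_b$ and $b>a_*$. \qed

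\section{Proofs of Theorem \ref{teoumbral} and Corollary \ref{coro}}\label{SecUmbral}

\begin{proof}[Proof of Theorem \ref{teoumbral}]
Since $X_b$ embeds continuously in $X_{b'}$ for $b'<b$, in the first two steps we may assume $b<b_\infty$.

\medskip
\noindent\textsl{1.- Continuity.} Evaluate \eqref{unif} at $y=0$, and take $\tau$ so large that $Ce^{-\delta_1\tau}/\kappa\le1$. Considering each sign of $\mass(f)$ separately, and using $|\mass(f)|\le C\|f\|$, we get
\[
\big|e^{a^\pm\tau}\big((S_\tau f)(0)\big)_\pm-\mass(f)_\pm\big|\le Ce^{-\delta_1\tau}\|f\|.
\]
So $\mass_+$ and $\mass_-$ are limits of continuous functions, uniformly on bounded subsets of $X$.

\medskip
\noindent\textsl{2.- Strict monotonicity.} Let $f\le g$ and $f\not\equiv g$. By comparison and \eqref{formula}, $\mass(f)\le\mass(g)$. Suppose that equality holds. It then holds for $f_k$ and $g_k$ as well. By Proposition \ref{propcono}(b), after replacing $f,g$ by iterates, we may assume that $w_k=g_k-f_k$ is deep and nonzero for all $k\ge0$. Let $m=\mass(f)=\mass(g)$, and choose $\eps_0\in(0,1)$ with $\pm\eps_0f\preceq w_0$.

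This means that $(1\pm\eps_0)f\preceq g$. By \eqref{foco} and homogeneity, $(1\pm\eps_0)f_k(0)\le g_k(0)$ for all $k$. Letting $k\to\infty$ in \eqref{unif} gives $(1\pm\eps_0)m\le m$. Hence $m=0$.

By \eqref{entra}, no $f_k$ or $g_k$ is a nonzero element of $\C\cup(-\C)$. Neither of them can vanish, since the other would then be $\pm w_k$. Therefore
\begin{equation}\label{nunca}
f_k,\ g_k\notin\C\cup(-\C)\quad\text{for all }k.
\end{equation}

Let $\eps_k=(1+\eta^2/2)^k\eps_0$. We prove by induction that $\pm\eps_kf_k\preceq w_k$ and $\eps_k<1$ for all $k$, which is absurd. Assume this for some $k$. Then $(1\pm\eps_k)f_k\preceq g_k$ with both factors positive. By \eqref{foco}, the two functions
\[
h^\pm=g_{k+1}-(1\pm\eps_k)f_{k+1}=w_{k+1}\mp\eps_kf_{k+1}
\]
are deep. If $\|h^\pm\|\le\eta\|w_{k+1}\|$ for one choice of sign, then $\pm\eps_kf_{k+1}=w_{k+1}-h^\pm\in\C$, contrary to \eqref{nunca}. So, for both signs,
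\[
\eps_k\|f_{k+1}\|\le\|w_{k+1}\|+\|h^\pm\|\le\frac2\eta\|h^\pm\|.
\]
As $h^\pm$ is deep, $h^\pm\mp\frac{\eta^2}2\eps_kf_{k+1}\in\C$. This says that $\pm\eps_{k+1}f_{k+1}\preceq w_{k+1}$. If $\eps_{k+1}\ge1$, then $g_{k+1}=w_{k+1}+f_{k+1}$ is a convex combination of $w_{k+1}$ and $w_{k+1}+\eps_{k+1}f_{k+1}$. It then belongs to $\C$, again contrary to \eqref{nunca}. The induction is complete.

\medskip
\noindent\textsl{3.- The threshold set.} Let $0\le h\not\equiv0$. The function $s\mapsto\mass(g+sh)$ is continuous and strictly increasing. As $s\to\pm\infty$,
\[
\mass(g+sh)/|s|=\mass(g/|s|\pm h)\longrightarrow\mass(\pm h),
\]
and $\mass(-h)<0<\mass(h)$. So it has exactly one zero.

Call this zero $s(g)$ when $h=\psi_b$. Since $g'\le g+\|g-g'\|_{X_b}\psi_b$, monotonicity gives $|s(g)-s(g')|\le\|g-g'\|_{X_b}$. Thus
\[
\{\mass=0\}=\{g+s(g)\psi_b:\ g\in X_b,\ g(0)=0\}
\]
is a Lipschitz graph. It is closed and has empty interior.
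\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Solutions of the heat equation are subsolutions of \eqref{eq}. Comparing $\Phi^-(\cdot,1+t)$ with the caloric extension of $\phi^-$, we get $(1+t)^{-\alpha^-}\le Ct^{-N/2}$. Hence $\alpha_*\ge N/2$ and $\beta>N$. So $g$ is integrable, and by Lemma \ref{lemacola} so is each $u(\cdot,t)$.

Let $v\le u$ be the caloric extension of $g$. If $v\equiv u$, then $F(D^2v)=\Delta v$, so $v_t=\Delta v=0$. Then $g$ is harmonic and vanishes at infinity, so $g\equiv0$. Otherwise there is $t_0$ with
\[
\int u(\cdot,t_0)>\int v(\cdot,t_0)=\int g\ge0.
\]
Comparison with the caloric extension of $u(\cdot,t_0)$ gives $u(0,t)\ge ct^{-N/2}$ for large $t$. This excludes (ii) and (iii) in Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{teoespiral}}\label{SecEspiral}

We perturb the heat equation so as to make a dipole rotate. Let
\[
\phi_j(y)=y_je^{-|y|^2/2}\quad(j=1,2),\qquad\partial_\theta=y_1\partial_2-y_2\partial_1,
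\]
so that $\partial_\theta\phi_1=-\phi_2$.

\medskip
\noindent\textsl{1.- The operator.} For $X\in\mathbb S^3$, let $A$ be its upper left $2\times2$ block, $v=(X_{13},X_{23})$ and $v^\perp=(-X_{23},X_{13})$. With $|X|$ the Frobenius norm, define
\[
P(X)=Av\cdot v^\perp,\qquad Q(X)=\frac{(\Tr X)^2}{|X|^2}+\frac{(\det X)^2}{|X|^6}\quad(X\ne0).
\]
Both are invariant under conjugation by $R_\theta$ and by $\mathrm{diag}(1,1,-1)$. The function $P$ is an odd cubic, and $Q$ is even and $0$-homogeneous.

We have $D^2\phi_1=e^{-|y|^2/2}H$, where
\[
H(y)=y_1(y\otimes y-I)-e_1\otimes y-y\otimes e_1.
\]
Direct computation gives
\[
P(H)=y_2y_3^2(y_1^2-1),\qquad\Tr H=y_1(|y|^2-5),
\]
and $\det H=y_1(y_1^2+5)$ on the sphere $|y|^2=5$. So $H\ne0$ and $Q(H)>0$ on the set $\{|y_1|\ge1\}$. On this set $H=y_1(y\otimes y+O(|y|))$, so $Q(H)\to1$ as $|y|\to\infty$. Hence $Q(H)\ge q_0>0$ there. On the other hand, $Q(H)=0$ when $y_1=0$ and $y\ne0$.

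Fix $\zeta\in C_c^\infty(-q_0,q_0)$ with $\zeta\ge0$ and $\zeta(0)=1$, and let
\[
G(X)=|X|^{-2}P(X)\,\zeta(Q(X)),\quad G(0)=0,\qquad F(X)=\tfrac12\big(\Tr X+\eps G(X)\big).
\]
The function $G$ is odd, $1$-homogeneous and smooth away from $0$, hence Lipschitz. So for small $\eps>0$, $F$ satisfies \eqref{local} with constants $\frac12(1\pm C\eps)$. Since $\zeta(Q(H))$ vanishes for $|y_1|\ge1$ and is positive near each point $y\neq0$ with $y_1=0$,
\begin{equation}\label{J}
J:=\int_{\R^3}y_2\,G(D^2\phi_1)\,dy
=\int_{\{|y_1|<1\}}\frac{y_2^2y_3^2(y_1^2-1)}{|H|^2}\,\zeta(Q(H))\,e^{-|y|^2/2}\,dy<0.
\end{equation}

\medskip
\noindent\textsl{2.- The profile.} Let $\mathcal L=\Delta+y\cdot D$. By the invariance of $F$, the function $u$ in the statement is a solution if
\begin{equation}\label{rot}
(\mathcal L+4)\phi+d\,\phi-2\omega\,\partial_\theta\phi+\eps G(D^2\phi)=0,\qquad d=2\alpha-4.
\end{equation}
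Let $\mathcal H$ be the space of functions in $L^2(e^{|y|^2/2}dy)$ that are even in $y_3$ and satisfy $\phi\circ R_\pi=-\phi$. Multiplication by $e^{|y|^2/4}$ conjugates $\mathcal L$ to the harmonic oscillator $\Delta-|y|^2/4-3/2$. The domain of the latter is $\{f\in H^2(\R^3):|y|^2f\in L^2\}$, and its graph norm also controls $\||y|Df\|_{L^2}$.

It follows that $\mathcal L$ is self-adjoint in $\mathcal H$ with compact resolvent, and that the kernel of $\mathcal L+4$ is spanned by $\phi_1$ and $\phi_2$. If $\mathcal V$ is the domain of $\mathcal L$ with the graph norm, then $\partial_\theta$ and $\phi\mapsto G(D^2\phi)$ are Lipschitz maps from $\mathcal V$ to $\mathcal H$. The second one respects the symmetries because $G$ is odd and has the invariances of $P$ and $Q$.

Let $\Pi$ be the orthogonal projection on the kernel. It commutes with the rotations $R_\theta$, and hence with $\partial_\theta$. We seek $\phi=\phi_1+w$ with $\Pi w=0$. Equation \eqref{rot} splits into
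\begin{align}
d\,\phi_1+2\omega\,\phi_2&=-\eps\,\Pi\, G(D^2\phi),\label{ls1}\\
w&=(\mathcal L+4)^{-1}\big[2\omega\,\partial_\theta w-d\,w-\eps(1-\Pi)G(D^2\phi)\big].\label{ls2}
\end{align}
On the unit ball of $\mathcal V\cap\ker\Pi$, equation \eqref{ls1} defines $d$ and $\omega$ as functions of $w$, whose size and Lipschitz constant are $O(\eps)$. For small $\eps$, the right-hand side of \eqref{ls2} is then a contraction of that ball. Its fixed point satisfies $\|w\|_{\mathcal V}\le C\eps$. Testing \eqref{ls1} with $\phi_2$ and using \eqref{J},
\[
2\omega\|\phi_2\|_{\mathcal H}^2=-\eps\big(J+O(\eps)\big)\ne0.
\]
Also $\alpha=2+O(\eps)>0$.

\medskip
\noindent\textsl{3.- Regularity and conclusion.} We have $e^{|y|^2/4}\phi\in H^2(\R^3)\subset L^\infty$, which gives the Gaussian bound. Moreover $\phi$ is continuous, $\phi(0)=0$ by symmetry, and $D\phi\in L^6_{loc}$.

Write $G(D^2\phi)=\Tr(B(y)D^2\phi)$, with $B$ measurable and $|B|\le\max_{|X|=1}|G(X)|$. For $\chi\in C_c^\infty(\R^3)$, equation \eqref{rot} shows that $f=\chi\phi$ satisfies
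\[
\Delta f+\eps\Tr(BD^2f)\in L^2\cap L^6.
\]
The operator $D^2\Delta^{-1}$ is bounded on $L^2$ and on $L^6$. For small $\eps$, the Neumann series for $\Delta f$ therefore converges in both spaces, and $\phi\in W^{2,6}_{loc}$. So $u$ is a strong solution with $u_t,D^2u\in L^6_{loc}$. Since $6>N+1$, it is a viscosity solution \cite{CKS}.

Finally, $\Pi\phi=\phi_1$ and $\Pi(\phi\circ R_{\pi/2})=-\phi_2$, so $\phi$ and $\phi\circ R_{\pi/2}$ are linearly independent. The function $u(\sqrt t\,\cdot,t)$ is a multiple of each of them along a sequence of times tending to infinity. Hence no normalization of it has a nonzero limit. \qed

\end{document}
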